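\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Universal covers of permutation groups in quasipolynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quotient algorithms enlarge a known finite quotient $H$ of a finitely presented
group by one module at a time. Dietrich and Hulpke showed how to do this for an
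arbitrary finite group $H$ and a simple $\Z_pH$-module, provided that a confluent
rewriting system for $H$ is known. We give a deterministic algorithm that needs only
permutation generators for $H$, accepts any module $V$ of $p$-power order, and runs in
polynomial time apart from polynomially many multiplications in $p$-groups given by
power-commutator presentations. It follows that the universal cover $\hat H_{V,e}$,
the largest lift of an epimorphism onto $H$, and the group $H^2(H,V)$ can be computed
in quasipolynomial time. The time is polynomial if $H$ is primitive or almost simple,
or if its Sylow $p$-subgroups have bounded derived length. A quasipolynomial bound
also holds for an arbitrarily long sequence of lifts. The main tool is a presentation
of $H$ of polynomial length in which relations have short derivations, relative to a
few subgroups of prime power order.
\end{abstract}

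\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent A finite presentation gives little direct access to the structure of a group
$G$, and much of what a computer can find out about $G$ comes from its finite
quotients. Quotient algorithms build these layer by layer. Starting from an epimorphism
$\varphi\colon G\to H$ onto a finite group, they pass to the largest quotient of $G$
that extends $H$ by a module of a prescribed kind. For $p$-groups this is the
$p$-quotient algorithm, see \cite[Section~9.4]{handbook}. Solvable groups were treated
by Plesken \cite{plesken} and Niemeyer \cite{niemeyer}, among others, and extensions of
perfect groups by Holt and Plesken \cite{holtplesken}.

Dietrich and Hulpke \cite{DH}, building on work of Gasch\"utz \cite{gaschuetz}, deal
with an arbitrary finite group $H$. For a simple $\Z_pH$-module $V$ they introduce the
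cover $\hat H_{V,e}$, which is the largest $e$-generated extension of $H$ with a direct
sum of copies of $V$. They construct this cover from a basis of $H^2(H,V)$, and they
construct the corresponding quotient of $G$ from a confluent rewriting system for $H$,
see \cite[Theorems~1.3 and~1.4]{DH}. These theorems do not bound the running time. If
$H$ is a permutation group of degree $n$, then the best general bounds we know of, both
for this problem and for computing $H^2(H,V)$, are polynomial in $|H|$, which can be as
large as $n!$.

We remove the need for a rewriting system or a cohomology basis, and we reduce the whole
problem, in polynomial time, to the basic operation of the $p$-quotient algorithm. This
leads to a bound that is quasipolynomial in $n$.

\subsection{Main results}\label{secMain}
Let $V$ be a finite $H$-module of $p$-power order. The \emph{$V$-lift} of $\varphi$ is
the largest quotient $K$ of $G$ such that $\varphi$ factors through $K$ and the kernel
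of $K\to H$ is abelian and isomorphic to an $H$-submodule of some direct power $V^z$.
It exists by Proposition~\ref{propLift}. If $V$ is simple, then $K$ is the group of
\cite[Theorem~1.4]{DH}; if in addition $G$ is free of rank $e$, then $K=\hat H_{V,e}$.

Our input consists of a finite presentation of $G$, the images of its generators in
$H\leq\Sym_n$, and the module $V$. The latter is given as a direct sum of cyclic groups,
with an integer matrix for each generator of $G$. We write $\sigma$ for the length of
this input. To \emph{construct} the $V$-lift means to find its kernel $A$, an algorithm
that multiplies in $K$ on the underlying set $H\times A$, and the images in $H\times A$
of the generators of $G$. All our bounds apply both to the construction and to each
subsequent multiplication.

A \emph{$p$-collection} is one instance of the following task: given a consistent
power-commutator presentation of a finite $p$-group and two collected words, find the
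collected word of their product. We speak of a \emph{collection} if the prime is not
specified.

\begin{theorem}\label{thmA}
There is a deterministic algorithm that constructs the $V$-lift of $\varphi$ and
computes $H^2(H,V)$ with $\sigma^{O(1)}$ bit operations and $\sigma^{O(1)}$
$p$-collections. Each of these collections takes place in an extension of a
$p$-subgroup of $H$ with $V$.
\end{theorem}

If the work in $p$-groups is counted as well, then we obtain the following.

\begin{theorem}\label{thmB}
Let $P$ be a Sylow $p$-subgroup of $H$, let $d$ be its derived length, and put
$m=2+\log_2|P|$. The $V$-lift of $\varphi$ can be constructed, and $H^2(H,V)$ can be
computed, in deterministic time
\[
\sigma^{O(1)}\,m^{O(d)}.
\]
This is at most $\sigma^{O(1)}2^{O((\log m)^2)}$ and at most
$\sigma^{O(1)}n^{O(\log_p n)}$. Polynomial time suffices in each of the following
cases.
\begin{itemize}
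\item[\rm a)] The derived length $d$ is bounded.
\item[\rm b)] We have $\log m=O(\sqrt{\log n})$; for example, $H$ has a base of size
$(\log n)^{O(1)}$.
\item[\rm c)] The group $H$ is primitive or almost simple.
\end{itemize}
\end{theorem}

Both theorems are proved in Section~\ref{secLift}. The same bounds hold for the
$p$-part of the Schur multiplier of $H$, see Remark~\ref{remSchur}.

A quotient algorithm has to iterate this step. Theorem~\ref{thmB} cannot simply be
applied again, because $K$ need not have a faithful permutation representation of
small degree. In Section~\ref{secIter} we show that the cost of repeated lifting
nevertheless does not compound.

\begin{theorem}\label{thmC}
Put $K_0=H$. For $i=1,\ldots,t$ let $V_i$ be a $K_{i-1}$-module of $p_i$-power order,
given by matrices for the generators of $G$, and let $K_i$ be the $V_i$-lift of
$G\to K_{i-1}$. Let $\rho$ be the sum of the total input length, the largest $p_i$, and
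$\log_2|K_t|$. One can deterministically construct a normal form for the elements of
$K_t$, find the images of the generators of $G$, and multiply normal forms, with
$\rho^{O(1)}$ bit operations and collections. Without collections, this can be done in
time
\[
\rho^{O(1)}\,(2+\log_2|K_t|)^{O(d^*)}\leq \rho^{O(\log\rho)},
\]
where $d^*$ is the largest derived length of a Sylow subgroup of $K_t$. The implied
constants do not depend on $t$.
\end{theorem}

We do not obtain polynomial time for all permutation groups. By Theorem~\ref{thmA},
what remains is a question about $p$-groups alone. Our results concern worst-case
complexity; we have neither optimised the exponents nor implemented the algorithms. They
depend on the classification of finite simple groups through
\cite{kantor,KL,KLM,maroti}.

\subsection{Comparison with other algorithms}
The method of \cite[Section~7]{DH} attaches unknown tails to the rules of a confluent
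rewriting system and obtains linear equations from the overlaps of these rules. Its
cost is estimated in \cite[Section~8.2]{DH} in terms of the number of rules, for which
the bound $\sqrt{|H|}$ is quoted from Schmidt \cite{schmidt}, and the length of
reduction sequences, which is left as a parameter. We also work with tails, but we find
the equations by ascending a chain of subgroups of small index. Confluence then plays
no role, and we are free to choose a presentation for which derivations are short.

Holt's algorithm \cite{holt} finds $H^2(H,V)$ inside $H^2(P,V)$ by means of stability
conditions attached to double cosets. His methods remain a standard tool, see for
example \cite[Section~2]{BFH}, but we are not aware of a subexponential worst-case bound
for them. Theorem~\ref{thmA} is a different reduction to $p$-subgroups, and it uses
neither double cosets of $P$ nor the transfer. If $H$ is given by its multiplication
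table, then linear algebra on cocycles takes polynomial time, as exploited by Grochow
and Qiao \cite{GQ}. Arithmetic in polycyclic-by-finite groups whose extension data are
already known is studied by Sinanan and Holt \cite{SH}.

Several ingredients are adapted from earlier work. The cost of collection was analysed
by Leedham-Green and Soicher \cite{LGS}. Newman and Niemeyer \cite{NN} bound it for
presentations adapted to the derived series, and Lemma~\ref{lemSolv} is a variant of
their idea. Presentations designed for fast multiplication in solvable groups are also
the subject of unpublished work of H\"ofling \cite{hoefling}; we claim no novelty for
multiplication in a solvable group as such. Rewriting by means of a BN-pair is due to
Schmidt \cite{schmidt}. Splitting a group by repeated passage to supplements is a
classical device, familiar from the proof of Shafarevich's theorem
\cite[Section~9.6]{NSW}. Our main technical contribution is Theorem~\ref{thmScheme}. It
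shows that the cost of a derivation is additive along a normal series, once products in
certain subgroups of prime power order count as single steps.

\subsection{Notation}
Groups act on the right and modules are written additively. As in \cite{DH}, an
extension of $H$ with $V$ has normal subgroup $V$ and quotient $H$, and $\Z_p=\Z/p\Z$.
The free group on $X$ is $F(X)$. The elements of $X\cup X^{-1}$ are \emph{letters}, and
a \emph{word} is a string of letters, not necessarily reduced. If an epimorphism from
$F(X)$ onto a group is understood, then $\bar w$ denotes the image, or \emph{value}, of
$w$. We use freely that systems of linear equations over finite abelian groups can be
solved in polynomial time.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tail maps and the definition of lifts}\label{secTails}

\noindent This section recasts standard extension theory in the form that we need. Let
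$U$ be a finite group, let $V$ be a finite $U$-module, and let $\psi\colon F\to U$ be an
epimorphism from a free group of finite rank. We write $M=\ker\psi$.

\begin{definition}
A \emph{tail map} for $\psi$ is a homomorphism $\chi\colon M\to V$ with
$\chi(w^f)=\chi(w)\bar f$ for all $w\in M$ and $f\in F$. The tail maps form a finite
abelian group $Z(\psi)$.
\end{definition}

A tail map is determined by its values on any set of normal generators of $M$. A
\emph{derivation} is a map $\delta\colon F\to V$ with
$\delta(fg)=\delta(f)\bar g+\delta(g)$. Its values on a basis of $F$ can be chosen
freely, and it can then be evaluated on a word letter by letter. The restrictions of
derivations to $M$ form a subgroup $B(\psi)\leq Z(\psi)$. Since $H^2(F,V)=0$, the
inflation-restriction sequence gives
\begin{equation}\label{eqH2}
H^2(U,V)\cong Z(\psi)/B(\psi).
\end{equation}

\begin{lemma}\label{lemExt}
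The tail maps are exactly the maps $\beta|_M$, where $E$ is an extension of $U$ with the
module $V$ and $\beta\colon F\to E$ is a homomorphism that lifts $\psi$.
\end{lemma}
\begin{proof}
Clearly each such $\beta|_M$ is a tail map. Conversely, if $\chi$ is a tail map, then
$\Delta=\{(w,-\chi(w)):w\in M\}$ is a normal subgroup of $F\ltimes V$ that meets $V$
trivially. Take $E=(F\ltimes V)/\Delta$ and $\beta(f)=(f,0)\Delta$.
\end{proof}

The next two lemmas allow us to change the generating set, and to pass from a subgroup
to the whole group.

\begin{lemma}\label{lemChange}
Let $\psi'\colon F'\to U$ be another epimorphism from a free group of finite rank, with
kernel $M'$, and let $\theta\colon F'\to F$ be a homomorphism with
$\psi\circ\theta=\psi'$. Then
\[
Z(\psi')=\{\chi\circ\theta|_{M'}:\chi\in Z(\psi)\}+B(\psi').
\]
\end{lemma}
\begin{proof}
The right hand side is contained in the left. Write $\chi'\in Z(\psi')$ as
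$\beta'|_{M'}$ with $\beta'\colon F'\to E$ as in Lemma~\ref{lemExt}, and choose a lift
$\beta\colon F\to E$ of $\psi$. Both $\beta\circ\theta$ and $\beta'$ lift $\psi'$, so
$\delta(f)=\beta(\theta(f))^{-1}\beta'(f)$ defines a derivation $F'\to V$. On $M'$ we
have $\chi'=\beta|_M\circ\theta+\delta$.
\end{proof}

\begin{lemma}\label{lemUp}
Let $\calR$ generate $M$ as a normal subgroup of $F$. Let $L\leq U$, let $\psi'$ be the
restriction of $\psi$ to $F'=\psi^{-1}(L)$, and let $Y$ be a right transversal of $F'$
in $F$. Then
\[
Z(\psi)=\{\chi\in Z(\psi'):\chi(trt^{-1})=\chi(r)\bar t^{\,-1}
\text{ for all }r\in\calR,\ t\in Y\}.
\]
\end{lemma}
\begin{proof}
Both $\psi$ and $\psi'$ have kernel $M$, and the left hand side is contained in the
right. Let $\chi$ lie in the right hand side. Every $f\in F$ has the form $t^{-1}u$ with
$t\in Y$ and $u\in F'$, so for $r\in\calR$ we get
$\chi(r^f)=\chi(trt^{-1})\bar u=\chi(r)\bar f$. Hence $\chi(w^f)=\chi(w)\bar f$ for
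every conjugate $w$ of an element of $\calR$, and these conjugates generate $M$.
\end{proof}

Now let $U=H$, let $F$ be the free group underlying a finite presentation of $G$, and
let $\psi$ be induced by $\varphi$.

\begin{proposition}\label{propLift}
Let $\chi_1,\ldots,\chi_z$ generate the group of those tail maps that vanish on the
relators of $G$, and put $\chi=(\chi_1,\ldots,\chi_z)\colon M\to V^z$. Then
$F/\ker\chi$ is the $V$-lift of $\varphi$.
\end{proposition}
\begin{proof}
The subgroup $\ker\chi$ is normal in $F$ and contains the relators of $G$, and
$M/\ker\chi$ embeds in $V^z$. Let $J\leq M$ be any normal subgroup of $F$ that contains
the relators and for which $M/J$ embeds as a module in a power of $V$. The coordinates
of this embedding are tail maps that vanish on the relators. They therefore vanish on
$\ker\chi$, and so $\ker\chi\leq J$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
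\section{Hybrid groups}\label{secHybrid}

\noindent In order to treat a single lift and repeated lifts together, we work with an
abstract version of the hybrid groups of \cite[Section~8.1]{DH}.

\begin{definition}\label{defHybrid}
A \emph{hybrid group of degree $n$} is a finite group $H$, given by generators, whose
elements are uniquely encoded by strings, together with routines for
\begin{itemize}
\item[(1)] multiplying and inverting elements;
\item[(2)] evaluating a homomorphism $\pi\colon H\to\Sym_n$ with solvable kernel $S$;
\item[(3)] testing membership in the terms of a subgroup chain from $S$ to $1$ in which
all indices are at most $n$.
\end{itemize}
\end{definition}

Permutation groups are the case $S=1$, and only this case is needed for
Theorems~\ref{thmA} and~\ref{thmB}. Every prime divisor of $|H|$ is at most $n$. We call
a quantity \emph{small} if it is bounded by a fixed polynomial in $n+\log|H|$; for a
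permutation group this means $n^{O(1)}$. Until Section~\ref{secIter}, a call to one of
the routines (1)--(3) counts as one step, and the length of the strings counts towards
the input length. Subgroups are always given by generators.

For permutation groups the next lemma is part of the standard polynomial-time library,
see \cite{kantor,KL} and \cite[Section~3.1]{seress}. The routine extension to hybrid
groups is carried out in Appendix~\ref{app}.

\begin{lemma}\label{lemTools}
For a subgroup $U$ of a hybrid group, the following can be done in polynomial time.
\begin{itemize}
\item[\rm a)] Find $|U|$, test membership in $U$, and write elements of $U$ as
straight-line programs in its generators. Find a subgroup chain from $U$ to $1$ with
indices at most $n$. Find normal closures, the derived and lower central series, and
$U\cap D$ for a subgroup $D$ normalised by $U$.
\item[\rm b)] Decompose an abelian section of $U$ into cyclic factors, and find the
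coordinates of its elements.
\item[\rm c)] Find a Sylow $q$-subgroup of $U$, and an element of $U$ that conjugates
one given Sylow $q$-subgroup to another.
\item[\rm d)] Find a normal series $1=U_0<\cdots<U_k=U$ through $U\cap S$ in which each
factor is abelian or is isomorphic to a direct product of non-abelian simple
permutation groups, each of degree at most $n$. Evaluate these isomorphisms in both
directions.
\end{itemize}
\end{lemma}

If $C$ normalises $D$ and $g\in CD$, then a) also yields an element of $C\cap gD$: write
$g$ in the generators of $C$ and $D$, and replace the generators of $D$ by $1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multiplication schemes}\label{secSchemes}

\noindent The following structure takes the place of a confluent rewriting system. All
groups in this section are sections of a hybrid group $H$.

\begin{definition}\label{defScheme}
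A \emph{scheme} for a group $U$ consists of the following.
\begin{itemize}
\item[(1)] A finite set $X$ and an epimorphism $F(X)\to U$.
\item[(2)] For each $g\in U$ a \emph{normal word} $[g]$ with value $g$, where $[1]$ is
empty.
\item[(3)] A list of relations $l=r$, each a pair of words with the same value. It
includes $x=[\bar x]$ for every letter $x$.
\item[(4)] A possibly empty list of \emph{tables}. A table is a subgroup $A\leq U$ of
prime power order with a subset $X_A\subseteq X$, such that the list (3) contains a
consistent power-commutator presentation of $A$ on $X_A$. We write $u_a$ for the
collected word of $a\in A$.
\item[(5)] A procedure that, given $[g]$ and $[h]$, transforms $[g][h]$ into $[gh]$ by a
sequence of \emph{moves}. A move either replaces a subword that is one side of a listed
relation by the other side, or replaces a subword $u_au_b$ belonging to a table by
$u_{ab}$.
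\end{itemize}
The \emph{size} is $|X|$ plus the number of listed relations. The scheme has
\emph{width} $\ell\geq1$ if all normal words and all sides of listed relations have
length at most $\ell$. It has \emph{cost} $c\geq1$ if the procedure makes at most $c$
moves. One run of the procedure is called a \emph{multiplication}.
\end{definition}

Any word $w$ of length $k$ can be transformed into $[\bar w]$ by at most $k(c+1)$ moves:
replace each letter by its normal word and multiply. The table moves are consequences
of the listed relations, so the listed relations present $U$.

When we say that a scheme of cost $c$ \emph{can be constructed}, we include the
following assertions. Its size and width are small. The data in (1), (3) and (4), and
the word $[g]$ for a given $g$, can be found in polynomial time. The procedure (5) works
on words alone, using stored data of small length, and does not call the routines of
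$H$. It needs time polynomial in $n+\log|H|+c$, and one collection for each table move.
The procedures below only edit words, look up relations, and call procedures constructed
before, so these assertions can be read off from their descriptions, and we concentrate
on counting moves. Apart from Lemma~\ref{lemSolv}, where we track the parameters, the
constructions are nested only to a bounded depth.

\subsection{Products, extensions, and solvable groups}

\begin{lemma}\label{lemBasic}
The following schemes can be constructed.
\begin{itemize}
\item[\rm a)] For a group of small order: cost $1$ and no tables.
\item[\rm b)] For a group of prime power order: cost $1$ and one table.
\item[\rm c)] For a direct product with computable projections, whose factors have
schemes of widths $\ell_i$ and costs $c_i$: width $\ell=\sum\ell_i$, cost
$\ell^2+\sum c_i$, and the tables of the factors.
\item[\rm d)] For an abelian group of order at most $2^m$, where $m\geq1$: $O(m)$
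generators, $O(m^2)$ relations, width $O(m)$, cost $O(m^2)$, and no tables.
\end{itemize}
\end{lemma}
\begin{proof}
In each case we list the relations $x=[\bar x]$. For a), take a generator for each
non-identity element and list all products. For b), refine the lower central series to a
composition series, and use the resulting power-commutator presentation with
$[a]=u_a$. For c), concatenate normal words, and add the relations $xy=yx$ for letters
from different factors.

By c), it suffices to prove d) for a cyclic group $\langle g\rangle$ of order $k\geq2$.
Let $s=\lfloor\log_2 2k\rfloor$ and take generators $x_0,\ldots,x_s$ with
$\bar x_i=g^{2^i}$. For $0\leq j<2k$ let $b(j)$ be the increasing product of those $x_i$
for which $2^i$ occurs in the binary expansion of $j$. Put $[g^j]=b(j)$ for $j<k$. List
the relations $x_ix_j=x_jx_i$, the relations $x_i^2=x_{i+1}$ for $i<s$, and $b(k)=1$.
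Sorting and carrying transforms $b(i)b(j)$ into $b(i+j)$ in $O(s^2)$ moves. If
$i+j\geq k$, then the reverse of such a sequence transforms $b(i+j)$ into
$b(i+j-k)b(k)$, and we delete $b(k)$.
\end{proof}

\begin{lemma}\label{lemStack}
Let $D\unlhd N$. Suppose that $Q=N/D$ has a scheme without tables, of width $\ell_Q$ and
cost $c_Q$, and that $D$ has a scheme of width $\ell_D$ and cost $c_D$. Then a scheme
for $N$ can be constructed that has the tables of $D$, width $\ell_Q+\ell_D$, and cost
$16c_Q^2\ell_Q\ell_Dc_D$.
\end{lemma}
\begin{proof}
Take the disjoint union of the two generating sets, and lift the values of the
generators of $Q$ to $N$. The normal words are the words $u[d]$, where $u$ is a normal
word of $Q$ and $[d]$ is a normal word of $D$. We keep the relations of $D$. For all
letters $y$ of $D$ and $x$ of $Q$, and all relations $l=r$ of $Q$, we add
\[
yx=x\,[\bar y^{\bar x}],\qquad l=r\,[\bar r^{\,-1}\bar l],\qquad
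r=l\,[\bar l^{\,-1}\bar r].
\]
These include the relations required in Definition~\ref{defScheme}(3). Using relations
of the first kind at most $\ell_D$ times, followed by at most $\ell_D$ multiplications
in $D$, we can transform $[d]x$ into $x[d^{\bar x}]$. We call this a \emph{shift}; it
takes at most $2\ell_Dc_D$ moves.

To multiply $u[d]$ and $u'[d']$, shift $[d]$ across $u'$ and multiply in $D$, which
gives $uu'[d'']$. Now follow the procedure of $Q$ on $uu'$. Each of its moves creates a
normal word of $D$, which we shift to the right end and multiply into the word standing
there. A word occurring in the procedure of $Q$ has length at most $(c_Q+2)\ell_Q$. The
number of moves is therefore at most
\[
(c_Q+1)\bigl(1+2(c_Q+2)\ell_Q\ell_Dc_D+c_D\bigr)\leq16c_Q^2\ell_Q\ell_Dc_D.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemSolv}
Let $D$ be solvable of derived length $d$ and order at most $2^m$, where $m\geq2$. A
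scheme for $D$ without tables and of cost $m^{O(d)}$ can be constructed.
\end{lemma}
\begin{proof}
Ascend the derived series, applying Lemma~\ref{lemStack} with the scheme of
Lemma~\ref{lemBasic}d) for the quotient. The logarithms of the orders of the factors sum
to at most $m$. Hence at every stage there are $O(m)$ generators and $O(m^2)$ relations,
and the width is $O(m)$. Each stage multiplies the cost by $O(m^6)$, and the same
estimate bounds the number of recursive calls.
\end{proof}

If $P\neq1$ has prime power order and derived length $d$, then the non-trivial subgroup
$P^{(d-1)}$ lies in the term $\gamma_{2^{d-1}}(P)$ of the lower central series. Thus
\begin{equation}\label{eqDL}
d\leq1+\log_2\log_2|P|.
\end{equation}

\subsection{Simple groups}
Rewriting along an arbitrary subgroup chain can multiply the length of a word at each
level. We first give a condition under which there is no such growth.

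\begin{lemma}\label{lemChain}
Let $T=P_0\geq\cdots\geq P_r=B$, where $r$ and all indices are small, and let $Y_i\ni1$
be a left transversal of $P_i$ in $P_{i-1}$. Let $\Theta=\Gamma B$, where $\Gamma\ni1$
is a small set of representatives of distinct left cosets of $B$ in $T$. Suppose that
these data are given, and that the following hold.
\begin{itemize}
\item[\rm (i)] If $x\in\Theta\cap P_{i-1}$ and $xt=t'x'$ with $t,t'\in Y_i$ and
$x'\in P_i$, then $x'\in\Theta$. If moreover $x\in B$, then $x'\in B$.
\item[\rm (ii)] Each element of $Y_i$ is given as a product of a small number of
elements of $\Theta$.
\end{itemize}
If a scheme without tables and of small cost can be constructed for $B$, then the same
holds for $T$.
\end{lemma}
\begin{proof}
Add to the generators of $B$ one generator for each non-identity element of $\Gamma$ and
of each $Y_i$; the identity is represented by the empty word. The normal words are
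$t_1\cdots t_r[b]$ with $t_i\in Y_i$ and $b\in B$. A \emph{block} is a word $s[b]$ with
$s\in\Gamma$ and $b\in B$, so that blocks correspond to elements of $\Theta$. We list
the relations of $B$, the relations $x=[\bar x]$, and for each $t\in Y_i$ an expression
of $t$ as a product of blocks. By (i), we can also list relations
\[
yt=t'[b]\qquad\text{and}\qquad st=t''s'[b']
\]
with $t',t''\in Y_i$ and $s'\in\Gamma\cap P_i$, for all $t\in Y_i$, all letters $y$ of
$B$, and all $s\in\Gamma\cap P_{i-1}$.

Consider a block with value in $P_{i-1}$, followed by an element of $Y_i$. Move the
letters of the block across this element one at a time, and then multiply in $B$. After
a small number of moves we have an element of $Y_i$ followed by a block with value in
$P_i$. Thus any block can be moved across $t_1\cdots t_r$. It then has value in $B$, so
it is a normal word of $B$ and can be multiplied into $[b]$. To multiply $[g]$ and
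$[h]$, expand $[g]$ into a small number of blocks, and absorb these into $[h]$ from
right to left.
\end{proof}

To verify (i) we use a length function. Let $\lambda$ be a real function on a group with
$\lambda(g^{-1})=\lambda(g)$ and $\lambda(gh)\leq\lambda(g)+\lambda(h)$. Let $P$ be a
subgroup and let $Y$ be a set of elements such that
\begin{equation}\label{eqGate}
\lambda(tu)=\lambda(t)+\lambda(u)\qquad\text{for all }t\in Y\text{ and }u\in P.
\end{equation}
Suppose that $xt=t'x'$ with $t,t'\in Y$ and $x'\in P$. Then
$\lambda(t')+\lambda(x')\leq\lambda(x)+\lambda(t)$. From $x^{-1}t'=tx'^{-1}$ we likewise
get $\lambda(t)+\lambda(x')\leq\lambda(x)+\lambda(t')$. Adding these inequalities gives
\begin{equation}\label{eqShrink}
\lambda(x')\leq\lambda(x).
\end{equation}

\begin{lemma}\label{lemAlt}
For $\Alt_k$ in its natural action, with $k\leq n$, a scheme without tables and of small
cost can be constructed.
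\end{lemma}
\begin{proof}
We may assume $k\geq3$. For $g\in\Sym_k$ let $\lambda(g)$ be the least number of
transpositions with product $g$, which is $k$ minus the number of cycles. For
$3\leq j\leq k$ the set $Y=\{1\}\cup\{(a\;j):a<j\}$ is a left transversal of
$\Sym_{j-1}$ in $\Sym_j$. It satisfies \eqref{eqGate}, since multiplying an element of
$\Sym_{j-1}$ by $(a\;j)$ joins two cycles.

We apply Lemma~\ref{lemChain} to the chain $\Alt_k>\cdots>\Alt_2=1$, with
$\Theta=\{g\in\Alt_k:\lambda(g)\leq2\}$. Put $\tau=(1\;2)$. As transversal of
$\Alt_{j-1}$ in $\Alt_j$ we take the even elements of the form $t\tau^\varepsilon$ with
$t\in Y$ and $\varepsilon\in\{0,1\}$. They lie in $\Theta$, so (ii) holds. Let
$x\in\Theta\cap\Alt_j$, and write $xt=t'u$ with $t'\in Y$ and $u\in\Sym_{j-1}$. By
\eqref{eqShrink} we have $\lambda(u)\leq2$. Now
$x\cdot t\tau^\varepsilon=t'\tau^{\varepsilon'}\cdot x'$, where
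$x'=\tau^{\varepsilon'}u\tau^{\varepsilon}$ is even. If $\varepsilon=\varepsilon'$, then
$\lambda(x')=\lambda(u)$. Otherwise $\lambda(x')$ is even and at most $3$. In both cases
$x'\in\Theta$, which proves (i).
\end{proof}

For the other simple groups we need the following result of Kantor \cite{kantor}; see
also \cite{KLM}.

\begin{theorem}\label{thmKantor}
Let $T\leq\Sym_n$ be a non-abelian simple group with $|T|\geq n^9$. Then $T$ is
alternating or classical. In polynomial time one can construct the natural permutation
action of $T$ in the first case. In the second case one can construct the natural module
$\calV$, which has $n^{O(1)}$ elements, its form if there is one, and the action of $T$
on the $1$-spaces of $\calV$.
\end{theorem}

As $|T|\leq|\calV|^{\dim\calV}$ in the classical case, it follows that
\begin{equation}\label{eqOrder}
\log|T|=O((\log n)^2)\quad\text{for every non-alternating simple group }T\leq\Sym_n.
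\end{equation}

\begin{proposition}\label{propSimple}
For a non-abelian simple group $T\leq\Sym_n$, a scheme without tables and of cost
$n^{O(1)}$ can be constructed.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lemBasic}a) and~\ref{lemAlt} and Theorem~\ref{thmKantor}, we may assume
that $T$ is classical and acts on the $1$-spaces of a known module $\calV$. Choose a
standard basis of $\calV$ and the associated maximal flag $\calV_1<\cdots<\calV_r$ of
proper subspaces, totally singular if there is a form. Let $P_i$ be the stabiliser of
$\calV_1,\ldots,\calV_i$. Then $|P_{i-1}:P_i|\leq|\calV|$, and $B=P_r$ is the Borel
subgroup of the standard BN-pair of $T$; we refer to \cite{carter} for the facts on
BN-pairs used here. The usual matrices provide generators of $B$ and representatives
$\dot s$ of the simple reflections $s$ of the Weyl group $W$. Each $P_i$ contains $B$,
so it equals $BW_JB$ for some set $J$ of simple reflections.

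The group $B$ has a normal subgroup of prime power order with abelian quotient. By
\eqref{eqDL}, \eqref{eqOrder} and Lemma~\ref{lemSolv}, it has a scheme without tables
and of cost $2^{O((\log\log n)^2)}$, which is small.

For $g\in BwB$ let $\lambda(g)$ be the Coxeter length of $w$. This function is symmetric
and subadditive, and it vanishes exactly on $B$. Put $\Theta=\{g:\lambda(g)\leq1\}$. The
number of left cosets of $B$ in $B\dot sB$ is the order of a root subgroup. Hence
$\Theta$ consists of a small number of cosets, and an orbit calculation lists them.

Let $Y_i$ contain one element with least value of $\lambda$ from each left coset of
$P_i$ in $P_{i-1}$, with $1\in Y_i$. We claim that \eqref{eqGate} holds for $Y_i$ and
$P_i=BW_JB$. Let $t\in Y_i\cap BwB$, and write $w=w'v$, where $w'$ is the shortest
element of $wW_J$ and $v\in W_J$. For every $v'\in W_J$ the lengths of $w'$ and $v'$
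add, so $Bw'B\cdot Bv'B=Bw'v'B$. Taking $v'=v$ shows that $tP_i$ meets $Bw'B$, and so
$w=w'$ by the choice of $t$. The same identity now proves the claim. Condition (i) of
Lemma~\ref{lemChain} follows from \eqref{eqShrink}.

It remains to find $Y_i$. Form the directed graph on the left cosets of $P_i$ in
$P_{i-1}$ whose edges are given by left multiplication with the generators of $B$, with
weight $0$, and with those $\dot s$ that lie in $P_{i-1}$, with weight $1$. For
$g\in P_{i-1}$, the least weight of an expression of $g$ as a product of these elements
is $\lambda(g)$. A tree of paths of least weight starting at $P_i$ therefore yields
$Y_i$. Each path has fewer than $|P_{i-1}:P_i|$ edges, which gives (ii). Now apply
Lemma~\ref{lemChain}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to subgroups of prime power order}\label{secRed}

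\noindent Let $U$ be a subgroup of a hybrid group, and let $1=U_0<\cdots<U_k=U$ be the
series of Lemma~\ref{lemTools}d). If we applied Lemma~\ref{lemStack} along this series,
then the costs of the $k$ factors would be multiplied. To avoid this, we cover each
factor by a subgroup $N_j$ in such a way that the higher of these subgroups normalise
the lower ones.

\begin{lemma}\label{lemSupp}
In polynomial time one can find subgroups $N_1,\ldots,N_k$ of $U$ with the following
properties, where $D_j=N_j\cap U_{j-1}$.
\begin{itemize}
\item[\rm a)] We have $N_jU_{j-1}=U_j$, and $D_j$ is nilpotent.
\item[\rm b)] If $i>j$, then $N_i$ normalises $N_j$.
\item[\rm c)] We have $D_1=1$, and $D_j\leq N_{j-1}$ for $j\geq2$.
\end{itemize}
\end{lemma}
\begin{proof}
We construct $U=C_1\geq\cdots\geq C_k$ such that $C_jU_{j-1}=U$ and $C_j\cap U_{j-1}$ is
nilpotent. Given $C_j$, start with $C=C_j$, so that $CU_j=U$, and do the following for
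each prime $q\leq n$ in turn. Find a Sylow $q$-subgroup $Q$ of the normal subgroup
$C\cap U_j$ of $C$. For each generator $g$ of $C$ find $a_g\in C\cap U_j$ with
$Q^{ga_g}=Q$, and replace $C$ by the subgroup generated by the elements $ga_g$.

This step preserves $CU_j=U$. The new group $C\cap U_j$ lies in the normaliser of $Q$ in
the old one, so it has a normal Sylow $q$-subgroup. This property passes to subgroups
and hence survives the later steps. At the end $C\cap U_j$ is nilpotent, and we put
$C_{j+1}=C$.

Define $N_j=C_j\cap U_j$, so that $D_j=C_j\cap U_{j-1}$. Dedekind's law gives a). Part b)
holds because $N_i\leq C_j$ and $N_j\unlhd C_j$. Part c) follows from $U_0=1$ and
$C_j\leq C_{j-1}$.
\end{proof}

For a set $\Pi$ of primes, let $\kappa_\Pi(U)$ be the maximum of $(2+\log_2|Q|)^{d(Q)}$
over the Sylow $q$-subgroups $Q$ of $U$ with $q\in\Pi$, where $d(Q)$ is the derived
length. We put $\kappa_\emptyset(U)=1$. This number does not increase when $U$ is
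replaced by a section.

\begin{theorem}\label{thmScheme}
Let $U$ be a subgroup of a hybrid group $H$ of degree $n$, and let $\Pi$ be a set of
primes. A scheme for $U$ can be constructed that has cost
\[
(n+\log|H|)^{O(1)}\,\kappa_\Pi(U)^{O(1)}
\]
and in which every table is a $q$-group with $q\notin\Pi$. In particular, for
$\Pi=\emptyset$ the cost is small.
\end{theorem}
\begin{proof}
Take $N_j$ and $D_j$ from Lemma~\ref{lemSupp}. The group $D_j$ is the direct product of
its Sylow subgroups. For its Sylow $q$-subgroup we use Lemma~\ref{lemSolv} if $q\in\Pi$,
and Lemma~\ref{lemBasic}b) otherwise; then Lemma~\ref{lemBasic}c) gives a scheme for
$D_j$. The quotient $Q_j=N_j/D_j\cong U_j/U_{j-1}$ has a scheme without tables and of
small cost, by Lemma~\ref{lemBasic} and Proposition~\ref{propSimple}. A single
application of Lemma~\ref{lemStack} now gives a scheme for $N_j$, whose normal words we
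write as $[g]_j$. Let $\ell$ and $c$ be a common width and cost for these $k$ schemes.
Then $\ell$ is small, and $c$ satisfies the bound in the theorem.

For $U$ we take the disjoint union of their generators, relations, and tables. The
normal words are the words
\begin{equation}\label{eqNF}
w_kw_{k-1}\cdots w_1,
\end{equation}
where $w_j$ is a normal word of $Q_j$, read as a normal word of $N_j$. The values of the
words $w_j$ form a transversal of $U_{j-1}$ in $U_j$. Hence each element of $U$ has
exactly one normal word, and this can be computed from left to right. We add the
relations $x=[\bar x]$ for all letters $x$, and the relations
\begin{align}
yx&=x\,[\bar y^{\bar x}]_j&&\text{for letters $y$ of $N_j$ and $x$ of $N_i$ with $i>j$},
\label{eqConj}\\
y&=[\bar y]_{j-1}&&\text{for letters $y$ of $D_j$ with $j\geq2$}.\label{eqDown}
\end{align}
These make sense by parts b) and c) of Lemma~\ref{lemSupp}. Size and width are small.

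A multiplication has two phases. Call a word \emph{sorted} if it has the form
$[g_k]_k\cdots[g_1]_1$ with arbitrary $g_j\in N_j$. Normal words are sorted. Suppose
that a sorted word is followed by a letter $x$ of $N_i$. For $j=1,\ldots,i-1$ we
transform $[g_j]_j\,x$ into $x\,[g_j^{\bar x}]_j$, using \eqref{eqConj} at most $\ell$
times and at most $\ell$ multiplications in $N_j$. We then replace $x$ by $[\bar x]_i$
and multiply once in $N_i$. The result is sorted, and we have made $O(k\ell c)$ moves.
In the first phase we absorb the letters of $[h]$ into $[g]$ in this way. There are at
most $k\ell$ of them, so this takes $O(k^2\ell^2c)$ moves.

The second phase turns a sorted word into a normal word. For $j=k,\ldots,2$ in turn, the
current word $[g_j]_j$ consists of a normal word $w_j$ of $Q_j$ followed by at most
$\ell$ letters of $D_j$. Replace these letters using \eqref{eqDown}, and multiply the
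results into $[g_{j-1}]_{j-1}$. Since $D_1=1$, we arrive at a word of the form
\eqref{eqNF}, which must be $[gh]$. This phase takes $O(k\ell c)$ moves. As $k$ and
$\ell$ are small, the theorem follows.
\end{proof}

\begin{remark}
Let $\Pi$ be the set of all primes. The theorem then gives every $H\leq\Sym_n$ a
presentation of length $n^{O(1)}$, computable in polynomial time, in which a trivial
word of length $k$ is a product of at most $k\,n^{O(1+d^*)}$ conjugates of relators and
their inverses. Here $d^*\leq\log_2n$ is the largest derived length of a Sylow subgroup
of $H$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quotient algorithm: cohomology and lifts}\label{secLift}

\noindent Let $\varphi\colon G\to H$ be an epimorphism onto a hybrid group, and let $V$
be an $H$-module of $p$-power order, given as in Section~\ref{secMain}. The matrix of
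any element of $H$ can be found in polynomial time by evaluating a straight-line
program. The \emph{relators} of a scheme are the words $r^{-1}l$ for its listed
relations $l=r$.

\subsection{Evaluating tail maps}

\begin{lemma}\label{lemEval}
Suppose that a scheme of cost $c$ has been constructed for $U\leq H$, and let $\chi$ be
a tail map for its epimorphism $F(X)\to U$. Given the values of $\chi$ on the relators
and a word $w$ with $\bar w=1$, one can compute $\chi(w)$ with a number of steps and of
$p$-collections that is polynomial in $c$ and the input length. The collections take
place in extensions of $A$ with $V$, where $A$ is a table of $p$-power order.
\end{lemma}
\begin{proof}
Transform $w$ into the empty word by moves. The products within tables that are needed
to find these moves can be computed in $H$, by Lemma~\ref{lemTools}. If a move replaces
$ulv$ by $urv$, then $ulv=urv\cdot(r^{-1}l)^v$ in $F(X)$, and so
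\[
\chi(ulv)=\chi(urv)+\chi(r^{-1}l)\,\bar v.
\]
For a listed relation, used in either direction, $\chi(r^{-1}l)$ is known. It remains to
find $\chi(u_{ab}^{-1}u_au_b)$ for a table $A$. The map $\chi$ restricts to a tail map
$\chi_A$ for $F(X_A)\to A$, and we know its values on the power-commutator relators.

If $p\nmid|A|$, then $H^2(A,V)=0$, so $\chi_A$ is the restriction of a derivation by
\eqref{eqH2}. Solving a linear system gives a derivation that agrees with $\chi_A$ on
the power-commutator relators. It then restricts to $\chi_A$, and we evaluate it on
$u_{ab}^{-1}u_au_b$.

If $A$ is a $p$-group, let $\beta\colon F(X_A)\to E$ correspond to $\chi_A$ as in
Lemma~\ref{lemExt}. By linear algebra we find a composition series of the $A$-module
$V$; its factors have order $p$ and are centralised by $A$. The elements $\beta(x)$ with
$x\in X_A$, followed by generators of these factors, form a polycyclic sequence for $E$
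along a central series. The associated power-commutator presentation can be written
down: it consists of the relations $\beta(l)=\beta(r)\cdot\chi(r^{-1}l)$ coming from
$A$, the relations of $V$, and those describing the action. It is consistent because it
holds in $E$. One $p$-collection now gives the element $v\in V$ with
$\beta(u_a)\beta(u_b)=\beta(u_{ab})\cdot v$, and this is the required value.
\end{proof}

\subsection{Constructing the lift}
Lemma~\ref{lemEval} assumes that the given values come from a tail map. We determine all
such values by an induction in which only maps already known to be tail maps are
evaluated.

\begin{proposition}\label{propAlg}
Let $H=L_0>\cdots>L_s=1$ be a given chain with small indices, and suppose that a scheme
of cost $c$ has been constructed for each $L_i$. Then $H^2(H,V)$ can be computed, and
the $V$-lift of $\varphi$ can be constructed, with a number of steps and of
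$p$-collections that is polynomial in $c$ and the input length. The collections are as
in Lemma~\ref{lemEval}; none is needed if no table is a $p$-group.
\end{proposition}
\begin{proof}
Let $\psi_i\colon F(X_i)\to L_i$ and $\calR_i$ be the epimorphism and the relators of
the $i$-th scheme. We may take $X_s=\emptyset$. We identify $Z(\psi_i)$ with a subgroup
of $V^{\calR_i}$.

\smallskip\noindent\textbf{Tail maps.}
We compute generators of $Z(\psi_i)$ by descending induction, starting with
$Z(\psi_s)=0$. Let $i<s$, and let $\psi'$ be the restriction of $\psi_i$ to
$F'=\psi_i^{-1}(L_{i+1})$. Enumerating the cosets of $L_{i+1}$ in $L_i$ with membership
tests gives a Schreier transversal $Y$ of $F'$ in $F(X_i)$, whose words are shorter than
$|L_i:L_{i+1}|$. The non-trivial Schreier generators form a basis of $F'$.
Reidemeister rewriting expresses each element $trt^{-1}$, with $t\in Y$ and
$r\in\calR_i$, as a word of small length in this basis.

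Define $\theta\colon F'\to F(X_{i+1})$ by mapping each basis element to the normal word
of its value. By Lemma~\ref{lemChange}, the group $Z(\psi')$ is generated by the maps
$\chi\circ\theta$, where $\chi$ runs over the known generators of $Z(\psi_{i+1})$,
together with the restrictions of generators of the group of derivations $F'\to V$.
These are polynomially many maps. We evaluate each of them on all the elements
$trt^{-1}$, using Lemma~\ref{lemEval} for $L_{i+1}$; the case $t=1$ gives the values on
$\calR_i$.

The conditions in Lemma~\ref{lemUp} are now explicit linear equations for the
coefficients of an integer combination of these maps. Solving them gives generators of
$Z(\psi_i)\leq V^{\calR_i}$. We discard redundant generators, which leaves at most
$|\calR_i|\log_2|V|$ of them. Only these vectors are passed on to the next step, so each
of the $s\leq\log_2|H|$ steps obeys the same polynomial bound.

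\smallskip\noindent\textbf{Cohomology.}
Evaluating derivations on $\calR_0$ gives $B(\psi_0)$, and \eqref{eqH2} gives
$H^2(H,V)$.

\smallskip\noindent\textbf{The lift.}
Write the value of each $x\in X_0$ as a straight-line program in the images of the
generators of $G$. Add to the presentation of $G$ one generator and one defining relator
for each line of these programs. These are Tietze transformations, so we may assume that
the generating set $X$ of $G$ contains $X_0$, and that the map $\psi\colon F(X)\to H$
induced by $\varphi$ extends $\psi_0$. Let $M=\ker\psi$. Let
$\theta\colon F(X)\to F(X_0)$ fix $X_0$ and map every other generator $x$ to $[\bar x]$.

Lemma~\ref{lemChange} gives generators of $Z(\psi)$, and by Lemma~\ref{lemEval} we can
evaluate them on any word in $M$. We evaluate them on the relators of $G$ and solve a
linear system. This produces the map $\chi\colon M\to V^z$ of
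Proposition~\ref{propLift}, with $z$ polynomially bounded, in a form in which it can be
evaluated.

The group $M$ is the normal closure of $\calR_0$ and the words $[\bar x]^{-1}x$ with
$x\in X$. Hence $A=\chi(M)$ is the submodule of $V^z$ generated by the values of $\chi$
on these words, and we can compute it. The map
$f\mapsto(\bar f,\chi([\bar f]^{-1}f))$ induces a bijection from $K=F(X)/\ker\chi$ to
$H\times A$. It gives the images of the generators of $G$, and under it the
multiplication of $K$ becomes
\[
(g,a)(h,b)=\bigl(gh,\;ah+b+\chi([gh]^{-1}[g][h])\bigr).
\]
Each product therefore requires one evaluation of $\chi$ on a word of small length.
\end{proof}

\subsection{Cost estimates}
We now return to $H\leq\Sym_n$, where the routines of Definition~\ref{defHybrid} take
polynomial time.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take the chain of Lemma~\ref{lemTools}a), and apply Theorem~\ref{thmScheme} with
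$\Pi=\emptyset$ to each of its terms. All costs are $n^{O(1)}$, and
Proposition~\ref{propAlg} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Proceed in the same way with $\Pi=\{p\}$. No table is a $p$-group, and all costs are
$n^{O(1)}m^{O(d)}$, so Proposition~\ref{propAlg} gives the time
$\sigma^{O(1)}m^{O(d)}$. By \eqref{eqDL} we have $d\leq1+\log_2m$. A Sylow $p$-subgroup
of $\Sym_n$ has order at most $p^{(n-1)/(p-1)}\leq2^{n-1}$, and it is a direct product
of iterated wreath products of at most $\log_pn$ cyclic groups. Thus $m\leq n+1$ and
$d\leq\log_pn$. This proves the two further bounds, and also a) and b).

For c), suppose first that the socle of $H$ is isomorphic to $\Alt_k^{\,r}$ with
$k\geq5$ and has index at most $n^2$. The socle and its simple factors can be found in
polynomial time \cite{KL}. We identify these factors and find their natural actions by
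Theorem~\ref{thmKantor}, or, if their order is less than $n^9$, by trying all images of
a generating pair. Consider the chain
\[
H\geq\Alt_k^{\,r}>\Alt_k^{\,r-1}\times\Alt_{k-1}>\cdots>\Alt_k^{\,r-1}>\cdots>1.
\]
Its indices are at most $n^2$. The terms contained in the socle have schemes without
tables and of small cost, by Lemmas~\ref{lemAlt} and~\ref{lemBasic}c). The same holds
for $H$, by Lemmas~\ref{lemBasic}a) and~\ref{lemStack}. So Proposition~\ref{propAlg}
gives polynomial time.

We claim that in all other cases $\log|H|=O((\log n)^2)$, so that b) applies. If $H$ is
almost simple, then its socle $T$ is not alternating, and $|H|\leq|T|^2$ because $T$ is
$2$-generated. The claim then follows from \eqref{eqOrder}. Let $H$ be primitive. By
Mar\'oti \cite[Theorem~1.1]{maroti}, either $|H|<n^{1+\log_2n}$, or $H$ is one of four
Mathieu groups, or $\Alt_k^{\,r}\leq H\leq\Sym_k\wr\Sym_r$ in a product action of degree
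$n=\binom kj^r\geq k^r$. Only the last case needs attention. If $k\geq\max(5,r)$, then
the socle $\Alt_k^{\,r}$ has index at most $2^rr!\leq(2k)^r\leq n^2$, which is the case
treated above. Otherwise $k\leq\max(4,r)$ and $r\leq\log_2n$, and therefore
$\log|H|\leq k\cdot r\log k+r\log r=O((\log n)^2)$.
\end{proof}

\begin{remark}\label{remSchur}
Let $V$ be the trivial module $\Z/|P|\Z$. The $p$-parts of $H/H'$ and of $H_2(H,\Z)$ are
annihilated by $|P|$, so by the universal coefficient theorem $H^2(H,V)$ is isomorphic
to their direct sum. Hence the isomorphism type of the $p$-part of the Schur multiplier
can be found within the bounds of Theorem~\ref{thmB}. In particular, the Schur
multiplier of any $H\leq\Sym_n$ can be determined in time $n^{O(\log n)}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Iterated lifting}\label{secIter}

\noindent The multiplication constructed in Proposition~\ref{propAlg} calls the routines
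of $H$ many times. If we used it unchanged in the next round, then our bound would grow
exponentially with the number of rounds. We therefore re-encode the group after each
lift.

\begin{lemma}\label{lemRecode}
Let $K$ be a hybrid group of degree $n$, and let $\Pi$ be empty or the set of all primes.
In polynomial time one can give $K$ a new structure as a hybrid group of degree $n$, and
translate given elements into it, such that the following holds. The new strings and all
stored data have length $(n+\log|K|)^{O(1)}$. The new routines do not call the old ones,
and each needs $(n+\log|K|)^{O(1)}\kappa_\Pi(K)^{O(1)}$ bit operations and collections.
No collections are needed if $\Pi$ is the set of all primes.
\end{lemma}
\begin{proof}
Construct the scheme of Theorem~\ref{thmScheme} for $U=K$, and encode elements by their
normal words. Products are computed by the procedure of the scheme, which works on words
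alone. Inverses are obtained by raising to the power $|K|-1$ by repeated squaring. To
evaluate $\pi$ we store the images of the letters.

The kernel $S$ is a term of the series $U_0<\cdots<U_k$, and the factors below it are
abelian. An element with normal word \eqref{eqNF} lies in $U_j$ if and only if
$w_k,\ldots,w_{j+1}$ are empty. If this is so and $U_j\leq S$, then $w_j$ displays, in
binary, the coordinates of the element in a cyclic decomposition of $U_j/U_{j-1}$.
Refining these decompositions gives a chain from $S$ to $1$ with prime indices, and
membership in its terms can be read off from normal words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Increase $n$, if necessary, so that $n\geq p_i$ for all $i$. Let $\Pi=\emptyset$ for the
first assertion, and let $\Pi$ be the set of all primes for the second. Put
$\mu=\rho\,\kappa_\Pi(K_t)$. Every $K_i$ is a quotient of $K_t$, so
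$\log_2|K_i|\leq\rho$ and $\kappa_\Pi(K_i)\leq\kappa_\Pi(K_t)$. In what follows, an
\emph{operation} is a bit operation or, if $\Pi=\emptyset$, a collection.

We first apply Lemma~\ref{lemRecode} to $K_0$. Suppose now that $K_{i-1}$ is encoded as
in that lemma, and that the images of the generators of $G$ are known. Each of its
routines takes at most $\mu^a$ operations, for an absolute constant $a$. By
Lemma~\ref{lemTools}a), Theorem~\ref{thmScheme} and Proposition~\ref{propAlg}, we can
construct $K_i$ on the set $K_{i-1}\times A$, and multiply in it, with $\mu^{O(1)}$
operations.

This makes $K_i$ a hybrid group of degree $n$. Inverses are computed by powering, and
the map $\pi$ is evaluated on the first coordinate. The chain in its kernel is the
preimage of the chain for $K_{i-1}$, followed by a composition series of the abelian
group $A$. We apply Lemma~\ref{lemRecode} to $K_i$, which takes $\mu^{O(1)}$ operations,
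translate the images of the original generators of $G$, and discard the data of the
earlier encodings. The routines of $K_i$ now take at most $\mu^a$ operations, with the
same constant $a$.

Thus every round takes $\mu^{O(1)}$ operations, with a constant independent of $i$, and
there are $t\leq\rho$ rounds. If $\Pi=\emptyset$, then $\mu=\rho$. Otherwise
$\mu\leq\rho\,(2+\log_2|K_t|)^{d^*}$, and $d^*\leq1+\log_2\rho$ by \eqref{eqDL}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proofs of some algorithmic facts}\label{app}

\noindent We use two known results. First, suppose that a group given by generators has
a subgroup chain down to $1$ with polynomially bounded length and indices, and that
membership in each term can be tested. Then sifting finds transversals for all steps of
the chain, as straight-line programs in the generators, with polynomially many group
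operations and membership tests \cite{FHL}. Second, in a permutation group one can find
and conjugate Sylow subgroups in polynomial time \cite{kantor}, and likewise find a chief
series together with the simple factors of its non-abelian chief factors \cite{KL}.

\begin{proof}[Proof of Lemma~\ref{lemTools}]
a) Take the preimages under $\pi$ of a point stabiliser chain, followed by the given
chain in $S$. Intersecting with $U$ gives a chain through $U\cap S$ with indices at most
$n$ and with membership tests for elements of $U$. Sifting gives generators of its
terms, the order of $U$, a membership test for $U$, and straight-line programs. Normal
closures, and hence the derived and lower central series, are found by adjoining
conjugates until the order is stable. The preimage in $U$ of a subgroup of $\pi(U)$ is
generated by $U\cap S$ and lifts of generators.

If $U$ normalises $D$, let $(L_i)$ be the chain just constructed for $UD$. The groups
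$U\cap L_iD$, followed by the groups $U\cap D\cap L_i$, form a chain in $U$ through
$U\cap D$. It has indices at most $n$ and membership tests, so sifting gives generators
of $U\cap D$.

b) Adjoin the generators of the section one at a time. The indices that occur have only
prime divisors at most $n$, so they can be factorised, and inserting powers of the
generators gives a composition series. The exponents of an element with respect to this
series are found with at most $n$ membership tests per factor. This yields a relation
matrix, and its Smith normal form gives the decomposition and the coordinates.

c) Refine the derived series of $U\cap S$ by power subgroups to a $U$-invariant series
$U\cap S=R_0>\cdots>R_h=1$ with elementary abelian factors. Both problems can be solved
in $U/R_0\cong\pi(U)$. We pass from $U/R_i$ to $U/R_{i+1}$, computing modulo $R_{i+1}$
and writing $A=R_i/R_{i+1}$. If $A$ is a $q$-group, then it lies in every Sylow
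$q$-subgroup and there is nothing to do. So suppose that $q\nmid|A|$.

Take a power-commutator presentation of a Sylow $q$-subgroup of $U/R_i$, and lift its
generators to elements $g_j$. The condition that elements $g_ja_j$ with $a_j\in A$
satisfy the relations is a linear system for the $a_j$. It is solvable by the
Schur--Zassenhaus theorem, and a solution generates a Sylow $q$-subgroup of $U/R_{i+1}$.

Now let $Q$ and $Q^*$ be Sylow $q$-subgroups of $U/R_{i+1}$ that have already been
conjugated so that $QA=Q^*A$. For each generator $g$ of $Q$, find the unique $a_g\in A$
with $ga_g\in Q^*$, as explained after Lemma~\ref{lemTools}. An element $a\in A$
satisfies $Q^a=Q^*$ if and only if $g^{-1}g^a=a_g$ for all these $g$. This is a linear
system, and it is solvable by Sylow's theorem.

d) Take the derived series of $U\cap S$ together with the preimage of a chief series of
$\pi(U)$. Let $T$ be a simple factor of a non-abelian factor $U_j/U_{j-1}$, and let
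$B\unlhd U_j$ be the preimage of the product of the other simple factors. If $(L_i)$ is
the chain from a) for $U_j$, then the first group $L_iB$ that differs from $U_j$ has
index at most $n$. Since $U_j/B\cong T$ is simple, the action of $U_j$ on its cosets has
kernel $B$. These actions, one for each $T$, combine to the required isomorphism. Its
inverse is evaluated by straight-line programs.
\end{proof}

\end{document}
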